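\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\title[Compactness of self-shrinkers with fixed genus]{A short proof of the compactness of self-shrinkers in $\R^3$ with fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Wang proved that the embedded self-shrinkers in $\R^3$ with a given genus and a given entropy bound form a compact space. We give a shorter proof, which needs neither the structure theory of shrinking ends nor the classification of translating solitons.
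\end{abstract}

\maketitle

\section{Introduction}

A \emph{self-shrinker} in $\R^3$ is a surface whose mean curvature $H$, position vector $x$ and unit normal $\n$ are related by
\begin{equation}\label{eq:shrinker}
H=\tfrac12\langle x,\n\rangle .
\end{equation}
Such surfaces contract by dilations under mean curvature flow, and Huisken's monotonicity formula \cite{Hui} makes them the models for its singularities. In genus zero the only properly embedded examples are planes, cylinders and the sphere \cite{Bre16}. No classification is known in higher genus, but Sun and Wang \cite{SW} proved the following compactness theorem. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Every sequence of complete embedded self-shrinkers in $\R^3$ with genus $g$ and uniformly bounded entropy has a subsequence that converges in $C^\infty_{loc}(\R^3)$ to an embedded self-shrinker of genus $g$.
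\end{theorem}

Entropy is defined in \S\ref{sub:F}. Colding and Minicozzi \cite{CMc} had obtained a smooth limit of genus at most $g$, so the issue is to show that no genus escapes to infinity. The following consequences are also due to Sun and Wang.

\begin{corollary}\label{cor}
The number of ends of an embedded self-shrinker is bounded in terms of its genus and entropy. If there is an embedded self-shrinker of genus $g$ with finite entropy, then there is one of least entropy.
\end{corollary}

The proof in \cite{SW}, which is the only earlier one that we know, starts from L.~Wang's theorem \cite{Wang} that the ends of a self-shrinker of finite topology are conical or cylindrical, and extends it to finite genus. It then follows the sequence along each end of the limit, in four separate cases. This uses the uniqueness of the bowl soliton among nonflat translators of low entropy \cite{Her,CHH} and, in one case, the theorems of Gage--Hamilton and Grayson. None of these results is used below, and we never determine the type of an end. Besides \cite{CMc}, we quote only standard facts about minimal surfaces and mean curvature flow.

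\medskip
\paragraph{\it Outline of the proof}
Let $\Sigma_i\to\Sigma$. The argument has two parts.

First, the Gaussian density of $\Sigma$ at infinity is less than $2$ in every direction (Theorem \ref{thm:density}). This is the multiplicity one statement of \cite{Wang} and \cite[Appendix A]{SW}, and we prove it by an integration. Let $\mu$ be the sum of the curvatures of the largest balls that touch $\Sigma$ from its two sides. The drift Laplacian of $\log\mu$ is at least $\frac12-|A|^2$, while the Gaussian average of $|A|^2$ along a ray is at most $\frac12$, up to an integrable error. Hence $\log\mu$ is bounded above on average, and two sheets cannot come together.

Second, a blow-up of $\Sigma_i$ at distant critical points of $|x|$ is then a nonflat translator of entropy less than $2$. Sliding this translator against itself shows that it is a graph. So every distant critical point lies in a disk that caps off $\Sigma_i$, and such a disk carries no genus.

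Several ideas are borrowed. The blow-up at critical points and the bound for its entropy come from \cite[\S2.3 and \S4]{SW}, where they serve to exclude critical points; here we allow critical points and show that they are harmless. The linear curvature bound of Appendix \ref{app:A}, and its relation to translators, go back to Song \cite{Song}. The inequality for one touching ball is due to Andrews \cite{And} and, with the gradient term, to Brendle \cite{Bre15}. Integrating the logarithm of a separation function against a Gaussian is the strategy of Bamler and Kleiner \cite{BK} for the multiplicity one conjecture. Their theorem, like the recent alternative proof \cite{M1} at the first singular time, concerns compact flows and their limits, and we do not use it.

\medskip
Section \ref{sec:prelim} collects the known results that we need. Section \ref{sec:main} reduces Theorem \ref{thm:main} and Corollary \ref{cor} to a statement about the exterior of a large ball. Sections \ref{sec:density} and \ref{sec:critical} carry out the two parts above. The appendices prove three lemmas, on the growth of $|A|$, on $\mu$, and on translators.

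\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, surfaces are smooth, properly embedded in $\R^3$ and without boundary. This loses nothing, since a complete self-shrinker of finite entropy is proper \cite{CZ}. We write $A(v,v')=\langle D_v\n,v'\rangle$, $H=\operatorname{tr}A$ and $K=\det A$. Whenever a unit vector $y$ has been fixed, we put
\[
z=\langle x,y\rangle,\qquad w=x-zy .
\]

\subsection{Gaussian area and the drift Laplacian}\label{sub:F}
The $F$-functional and the \emph{entropy} of a surface $M$ are
\[
F_{x_0,t_0}(M)=\frac1{4\pi t_0}\int_M e^{-|x-x_0|^2/4t_0},\qquad
\lambda(M)=\sup_{x_0\in\R^3,\ t_0>0}F_{x_0,t_0}(M).
\]
An entropy bound gives a bound for all area ratios, so Gaussian integrals pass to limits. The cylinder $S^1(\sqrt2)\times\R$ has $F_{0,1}=\lambda_1:=\sqrt{2\pi/e}\in(1,2)$.

Along a mean curvature flow $M_t$ with bounded area ratios, $F_{x_0,t_0-t}(M_t)$ is nonincreasing, and it is constant only if the flow is self-similar about $(x_0,t_0)$ \cite{Hui,Whi97}. For the flow $\sqrt{-t}\,\Sigma$ of a self-shrinker this gives
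\begin{equation}\label{eq:mono}
F_{x_0,t_0}(\Sigma)\le F_{sx_0,\,1+s^2(t_0-1)}(\Sigma)\qquad(0<s\le1).
\end{equation}
In particular the \emph{density at infinity} $\Theta(y)=\lim_{\tau\to\infty}F_{\tau y,1}(\Sigma)$ exists for each unit vector $y$.

On a self-shrinker, $\cL=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ is symmetric for the weight $e^{-|x|^2/4}$. For a constant vector $a$ one has \cite{CMg}
\begin{equation}\label{eq:L}
\begin{gathered}
\cL x=-\tfrac12x,\qquad \cL\n=-|A|^2\n,\qquad \cL A=(\tfrac12-|A|^2)A,\\
\cL|x|^2=4-|x|^2,\qquad \cL\langle x,a\rangle^2=2|a^\top|^2-\langle x,a\rangle^2 .
\end{gathered}
\end{equation}
Thus $|x|$ has no local minimum where $|x|>2$.

\subsection{Three quoted theorems}

\begin{theorem}[Colding--Minicozzi \cite{CMc}]\label{thm:CM}
A sequence of self-shrinkers of finite topology, genus at most $g$ and uniformly bounded area ratios has a subsequence that converges in $C^\infty_{loc}$, with multiplicity one, to a self-shrinker of genus at most $g$.
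\end{theorem}

\begin{theorem}[Abresch--Langer \cite{AL}]\label{thm:AL}
A complete immersed plane curve whose curvature and normal satisfy $\kappa=\frac12\langle w,\nu\rangle$ is either a line through the origin, or is bounded and has $\kappa\ne0$ everywhere. The only simple closed one is the circle $S^1(\sqrt2)$.
\end{theorem}

Note that any two distinct curves among these lines and this circle cross transversally.

\begin{theorem}[Schoen--Simon \cite{SS}]\label{thm:SS}
A simply connected, properly embedded minimal surface in $\R^3$ with quadratic area growth is a plane.
\end{theorem}

\subsection{Blow-ups and blow-downs}\label{sub:blow}
Let $\Sigma_i$ be self-shrinkers with uniformly bounded entropy, and let $p_i\in\Sigma_i$ satisfy $|p_i|\to\infty$ and $p_i/|p_i|\to y$. The surfaces $M_i=\frac{|p_i|}2(\Sigma_i-p_i)$ have mean curvature $\langle p_i/|p_i|+2x/|p_i|^2,\n\rangle$. By elliptic estimates and the usual point selection, one of the following holds along a subsequence.
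\begin{enumerate}
\item[(a)] The curvature of $M_i$ is locally uniformly bounded, and $M_i$ converges to a \emph{translator}, that is, a surface with $H=\langle y,\n\rangle$.
\item[(b)] There are $q_i\in\Sigma_i$ with $|q_i-p_i|\to0$, and $\sigma_i\to\infty$, such that $\sigma_i(\Sigma_i-q_i)$ converges to a nonflat minimal surface.
\end{enumerate}
The convergence is smooth with finite multiplicity. Since the limit is two-sided, the sheets over it are ordered by height. Hence each of its compact connected domains lifts to an embedded graph in the approximating surfaces.

The next lemma is also standard.

\begin{lemma}\label{lem:blowdown}
Let $M$ be a nonempty surface with $\lambda(M)<2$ and $H=\langle v,\n\rangle$ for some $v\in\R^3$. Every sequence $r\to\infty$ has a subsequence along which the flows $M^r_t=r^{-1}M-rtv$ converge smoothly for $t<0$, with multiplicity one, to $\sqrt{-t}\,S$ for a nonempty self-shrinker $S$. If $S$ is a plane, in particular if $v=0$, then $M$ is a plane.
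\end{lemma}

\begin{proof}
The $M^r_t$ are the parabolic rescalings of the flow $M-tv$. By Brakke's compactness theorem \cite{Ilm} and monotonicity, they subconverge to a nonzero self-similar integral Brakke flow of entropy less than $2$. A tangent cone to its slice $S$ at time $-1$ is the cone over a geodesic network \cite{AA}. Since all densities are less than $2$, the arcs have multiplicity one and at most three meet at a vertex. Triple junctions do not occur in limits of smooth flows \cite{Whi09}, so the cone is a plane of multiplicity one. Thus $S$ is smooth by Allard's theorem \cite{All}, and the convergence is smooth by local regularity \cite{Whi05}.

If $v=0$, then $S$ is a smooth cone, hence a plane. If $S$ is a plane and $x_0\in M$, then the monotone quantity $F_{x_0,-t}(M-tv)$ tends to $1$ both as $t\to0$ and as $t\to-\infty$. The flow is then self-similar about a smooth point, so it is a plane.
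\end{proof}

\section{Main results}\label{sec:main}

Everything follows from the next theorem, which is proved in Section \ref{sec:critical}. It assumes no bound on the genus of the $\Sigma_i$.

\begin{theorem}\label{thm:exterior}
Let $\Sigma_i$ be self-shrinkers with uniformly bounded entropy that converge in $C^\infty_{loc}$, with multiplicity one, to a self-shrinker $\Sigma$ of finite genus. Let $R$ be a sufficiently large regular value of $|x|$ on $\Sigma$. Then for all large $i$, each component of $\Sigma_i\setminus B_R$ is a closed disk or is diffeomorphic to $S^1\times[0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applied to a constant sequence, Theorem \ref{thm:exterior} shows that each $\Sigma_i$ has finite topology. By Theorem \ref{thm:CM}, a subsequence converges to a self-shrinker $\Sigma$ of genus at most $g$. Take $R$ as in Theorem \ref{thm:exterior}, so large that $\Sigma\cap\overline B_R$ has the genus of $\Sigma$. For large $i$ this surface is diffeomorphic to $\Sigma_i\cap\overline B_R$. Attaching a disk or a half-open annulus to each boundary circle does not change the genus. Hence $\Sigma$ and $\Sigma_i$ have the same genus.
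\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the preceding proof, $\Sigma_i$ has at most as many ends as $\Sigma\cap\partial B_R$ has components. So the number of ends cannot tend to infinity along a sequence with fixed genus and bounded entropy. The second assertion holds because entropy is lower semicontinuous.
\end{proof}

\section{Density at infinity}\label{sec:density}

\begin{theorem}\label{thm:density}
If $\Sigma$ is a self-shrinker with finite genus and entropy, then $\Theta(y)\le\lambda_1$ for every unit vector $y$.
\end{theorem}

We may assume that $\Sigma$ is noncompact. Finite genus enters only through the bound
\begin{equation}\label{eq:linear}
|A|\le C(1+|x|),
\end{equation}
proved in Lemma \ref{lem:linear}. For distinct $x,x'\in\Sigma$ put
\[
k(x,x')=\frac{2\langle x-x',\n(x)\rangle}{|x-x'|^2},\qquad
\mu_\pm(x)=\sup_{x'\ne x}\big(\pm k(x,x')\big),\qquad \mu=\mu_++\mu_- .
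\]
Letting $x'\to\infty$ shows that $\mu_\pm\ge0$, so $\mu(x)\ge|k(x,x')|$. By Lemma \ref{lem:mu}, $\mu$ is locally semiconvex and
\begin{equation}\label{eq:mu}
\cL\mu\ge(\tfrac12-|A|^2)\mu+2|\nabla\mu|^2/\mu\qquad\text{a.e. on }\{\mu>0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that $\Theta(y)>\lambda_1$. Write
\[
u=\langle y,\n\rangle,\qquad \Phi_\tau=\frac1{4\pi}e^{-|x-\tau y|^2/4},\qquad [h]_\tau=\int_\Sigma h\,\Phi_\tau .
\]
The function $\psi_\tau=\Phi_\tau/\Phi_0=e^{\tau z/2-\tau^2/4}$ satisfies $\frac\tau2\partial_\tau\psi_\tau+\cL\psi_\tau=-\frac14\tau^2u^2\psi_\tau$. So for a function $v$ on $\Sigma$, Huisken's formula takes the form
\begin{equation}\label{eq:huisken}
\frac\tau2\frac{d}{d\tau}[v]_\tau=-\big[\cL v+\tfrac14\tau^2u^2v\big]_\tau .
\end{equation}
In Steps 1--3 all integrands grow at most polynomially, by \eqref{eq:linear}, which justifies the integrations by parts.

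Call $h=h(x,\tau)$ \emph{negligible} if $\int_1^\infty[\,|h|\,]_\tau\frac{d\tau}\tau<\infty$. Write $h_1\sim h_2$ if $\int_1^T[h_1-h_2]_\tau\frac{d\tau}\tau$ is bounded for $T\ge1$. Put $P=1+|x-\tau y|$; each $[P^j]_\tau$ is bounded.

\step1{The functions $\tau^2u^2$, $P^j|u|$, $z^2u^2$, $|A|^2u^2$ and $|\nabla u|^2$ are negligible.}

For the first, take $v=1$ in \eqref{eq:huisken}. Then \eqref{eq:huisken} also shows that $\cL v\sim0$ for bounded $v$. The next three follow from \eqref{eq:linear} and
\[
P^j|u|\le\tau^2u^2+\tau^{-2}P^{2j},\qquad (1+|x|)^2u^2\le2\tau^2u^2+2P^2|u| .
\]
Finally, $|\nabla u|^2=\frac12\cL u^2+|A|^2u^2\sim0$.

\step2{There is a constant $C$ such that, for all $T\ge1$,}
\begin{equation}\label{eq:average}
\int_1^T\big[\,|A|^2-\tfrac12\one_{\{|w|<3\}}\big]_\tau\,\frac{d\tau}\tau\le C .
\end{equation}

We treat the two terms of $|A|^2=H^2-2K$ separately. We have $\nabla u=Ay^\top$ and $\nabla y^\top=-uA$. The tensor $HI-A$ is divergence free, and $A(HI-A)=KI$. Hence
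\[
Y=u(HI-A)y^\top=u(Hy^\top-\nabla u)\quad\text{satisfies}\quad\dv Y=(1-3u^2)K .
\]
It follows that $[K]_\tau=[3u^2K+\frac12\langle Y,x-\tau y\rangle]_\tau$. Since $|K|\le|A|^2$ and $|H|\le P+\tau|u|$, Step 1 gives $K\sim0$.

Put $w_n=\langle w,\n\rangle$. Then
\[
\Phi_\tau^{-1}\dv(\Phi_\tau w^\top)=1+u^2-Hw_n-\tfrac12|w^\top|^2+\tfrac12(z-\tau)uw_n,
\]
so $Hw_n\sim1-\frac12|w^\top|^2$. By \eqref{eq:shrinker}, $(2H-w_n)^2=z^2u^2\sim0$. Therefore
\[
|A|^2\sim H^2\sim Hw_n-\tfrac14w_n^2\sim1-\tfrac14|w|^2-\tfrac14|w^\top|^2 .
\]
Let $p=|w|^2$, so that $\cL p=2-p+2u^2$ and $\nabla p=2w^\top$. The bounded $C^{1,1}$ function $v=\frac1{32}(6-p)_+^2$ has
\[
\cL v\le\tfrac1{16}(6-p)_+(p-2)+\tfrac14|w^\top|^2 .
\]
Adding $\cL v\sim0$, we get $|A|^2\sim h$ with $h\le1-\frac p4+\frac1{16}(6-p)_+(p-2)$. This upper bound equals $\frac12-\frac1{16}(p-2)^2$ for $p\le6$ and is negative for $p\ge6$, which proves \eqref{eq:average}.

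\step3{For $b\ge1$ let $U_b=\{|w|<3,\ \mu\le b\}$. Then $\one_{U_b}$ is negligible, and $\limsup_{\tau\to\infty}[\one_{\{\mu>b\}}]_\tau\ge1$.}

For regular values $t\ge1$ of $z$, view $\Gamma_t=\Sigma\cap\{z=t\}$ as a union of curves in the $w$-plane. Let $G=e^{-|w|^2/4}$. Since $\dv(Gy^\top)=-\frac12zu^2G$, the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{\Gamma_t}|\nabla z|\,G\le C .
\end{equation}
The weight $\int_1^\infty\Phi_\tau\frac{d\tau}\tau$ is comparable to $G/z$ on $\{z\ge1\}$, and is integrable over $\Sigma\cap\{z\le1\}$. By Step 1 and the coarea formula,
\[
\cE(t)=[t^2u^2]_t+\int_{\Gamma_t}(t^2u^2+|\nabla u|^2)\,G
\quad\text{satisfies}\quad\int_1^\infty\cE(t)\frac{dt}t<\infty .
\]
We claim that whenever $t_j\to\infty$ and $\cE(t_j)\to0$,
\begin{equation}\label{eq:claim}
\inf_{\Gamma_{t_j}\cap\{|w|<3\}}\mu\to\infty
\qquad\text{and}\qquad\liminf_{j\to\infty}\,[\one_{\{|w|<3\}}]_{t_j}\ge1 .
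\end{equation}
It suffices to prove this along a subsequence.

First, $u\to0$ uniformly on $\Sigma\cap B_R(t_jy)$ for each $R$. Indeed, if $|u|\ge\delta$ at a point there, then \eqref{eq:linear} gives $|u|\ge\delta/2$ on a disk of area $c\delta^2t_j^{-2}$, so that $\cE(t_j)\ge c_R\delta^4$. By \eqref{eq:flux}, the $\Gamma_{t_j}$ therefore have locally bounded length. Their curvature $\kappa$ and normal $\nu$ satisfy
\[
|\nabla z|\,\kappa=H-\frac{\langle\nabla u,\nabla z\rangle}{|\nabla z|^2},\qquad
2H=|\nabla z|\langle w,\nu\rangle+t_ju .
\]
So $\kappa-\frac12\langle w,\nu\rangle\to0$ in $L^2$ on bounded sets. In particular, closed components in a bounded set have length bounded below, because their total curvature is at least $2\pi$.

Parametrized by arclength from points in a bounded set, components of $\Gamma_{t_j}$ thus subconverge in $C^1_{loc}$ to curves as in Theorem \ref{thm:AL}. If such a limit is bounded, the length bound forces the components to be closed and of bounded length. The limit is then closed and locally convex with rotation index $\pm1$, so it is $S^1(\sqrt2)$, covered once. Two limits cannot cross, since $\Gamma_{t_j}$ is embedded. Hence, along a subsequence, $\Gamma_{t_j}$ consists on compact sets of $m\ge0$ disjoint graphs that converge in $C^1$ to a single line or circle $\Gamma$.

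For a compactly supported smooth $\varphi(w)$ we have $\dv(\varphi y^\top)=-u(\partial_{\n}\varphi+H\varphi)$, which tends to zero in $L^1(\{|z-t_j|<R\})$. Thus $\int_{\Gamma_t}\varphi|\nabla z|\to m\int_\Gamma\varphi$ uniformly for $|t-t_j|<R$. By the coarea formula, $\Sigma-t_jy$ converges as a measure to $\Gamma\times\R$ with multiplicity $m$. So $\lambda_1<\Theta(y)\le m\lambda_1$, and $m\ge2$. As the part of $\Gamma\times\R$ with $|w|<3$ has Gaussian area greater than $\frac12$, the second half of \eqref{eq:claim} follows. For the first, given $x\in\Gamma_{t_j}$ with $|w|<3$, take $x'$ on another graph over the same point of $\Gamma$. Then $x-x'$ tends to zero and becomes parallel to $\n(x)$, so $\mu(x)\ge|k(x,x')|\to\infty$ uniformly.

By \eqref{eq:claim}, $U_b$ misses $\Gamma_t$ when $t$ is large and $\cE(t)$ is small. The remaining $t\ge1$ form a set $J$ with $\int_J\frac{dt}t<\infty$. Using $1=u^2+|\nabla z|^2$ and \eqref{eq:flux}, we get
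\[
\int_{U_b\cap\{z>1\}}\frac Gz\le\int_{\Sigma\cap\{z>1\}}\frac{u^2G}z+\int_J\frac{dt}t\int_{\Gamma_t}|\nabla z|\,G<\infty .
\]
So $\one_{U_b}$ is negligible. For the last assertion, apply \eqref{eq:claim} to a sequence with $\cE(t_j)+[\one_{U_b}]_{t_j}\to0$.

\step4{If $f=\max(0,\log\mu)$, then $[f]_\tau$ is bounded for $\tau\ge1$.}

Since we do not know how fast $\mu$ grows, we use the bounded, locally semiconvex functions
\[
f_\eps=\max(0,\Psi(\mu)),\qquad\Psi(s)=\log\frac s{1+\eps s},\qquad0<\eps<1 .
\]
We have $s\Psi'=(1+\eps s)^{-1}$ and $\Psi''+2\Psi'/s\ge0$. So \eqref{eq:mu} gives
\begin{equation}\label{eq:f}
\cL f_\eps\ge h_\eps-|A|^2,\qquad h_\eps=\frac{\one_{\{f_\eps>0\}}}{2(1+\eps\mu)},
\end{equation}
almost everywhere; on $\{f_\eps=0\}$ this holds because $f_\eps$ is minimal there. By semiconvexity, \eqref{eq:f} holds in distributions. As $f_\eps$ is bounded, cutoffs allow us to test it, with the weight $\Phi_0$, against $\psi_\tau$ and against $\chi=e^{|x|^2/8}$. As $\eps\downarrow0$ we have $f_\eps\uparrow f$ and $h_\eps\uparrow\frac12\one_{\{\mu>1\}}$.

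By \eqref{eq:L}, $\cL\chi\le(\frac12-\frac1{16}|x|^2)\chi$, which is at most $-\chi$ outside $B_5$. Testing against $\chi$ gives
\[
\int_{\Sigma\setminus B_5}f_\eps\,e^{-|x|^2/8}\le\int_\Sigma|A|^2e^{-|x|^2/8}+\int_{\Sigma\cap B_5}f<\infty .
\]
Hence $[f]_1<\infty$. Now test against $\psi_\tau$, as in \eqref{eq:huisken}, integrate in $\tau$ and let $\eps\downarrow0$. By Steps 2 and 3,
\[
\tfrac12[f]_T\le\tfrac12[f]_1+\int_1^T\big[\,|A|^2-\tfrac12\one_{\{\mu>1\}}\big]_\tau\frac{d\tau}\tau
\le C+\int_1^\infty[\one_{U_1}]_\tau\frac{d\tau}\tau<\infty .
\]
This proves Step 4.

\medskip
On the other hand, Step 3 gives $\limsup_{\tau\to\infty}[f]_\tau\ge\log b$ for every $b\ge1$. This is a contradiction.
\end{proof}

\section{Critical points near infinity}\label{sec:critical}

Let $\Sigma_i\to\Sigma$ be as in Theorem \ref{thm:exterior}. Say that $p\in\Sigma_i$ \emph{lies in a cap} if, for some $r\in(2,|p|)$, the component of $\Sigma_i\cap\{|x|\ge r\}$ that contains $p$ is a closed disk.

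\begin{proposition}\label{prop:cap}
There are $R_0$ and $i_0$ such that, for $i\ge i_0$, every critical point of $|x|$ on $\Sigma_i\setminus B_{R_0}$ lies in a cap.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are critical points $p_i\in\Sigma_i$ that lie in no cap, with $|p_i|\to\infty$ and $p_i/|p_i|\to y$. In either alternative of \S\ref{sub:blow} we obtain a limit $M$ of surfaces $\sigma_i(\Sigma_i-q_i)$, where $\sigma_i\to\infty$ and $|q_i-p_i|\to0$.

Fix $x_0\in\R^3$ and $t_0,\tau>0$, and put $x_i=q_i+x_0/\sigma_i$. By \eqref{eq:mono} with $s=\tau/|x_i|$,
\[
F_{x_0,t_0}\big(\sigma_i(\Sigma_i-q_i)\big)=F_{x_i,\,t_0/\sigma_i^2}(\Sigma_i)
\le F_{\tau y+o(1),\,1+o(1)}(\Sigma_i)\longrightarrow F_{\tau y,1}(\Sigma).
\]
Let $\tau\to\infty$. Theorem \ref{thm:density} shows that $\lambda(M)\le\lambda_1<2$ and that the multiplicity is one. By Lemma \ref{lem:blowdown}, $M$ cannot be a nonflat minimal surface. So alternative (a) holds, and $M$ is a translator through $0$. It is not a plane, because criticality gives $\n(0)=\pm y$ and hence $|H(0)|=1$.

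By Lemma \ref{lem:translator}, there is $h>0$ such that $M\cap\{z\ge-h\}$ is a closed disk and $-h$ is a regular value of $z$. In the rescaled coordinates, the function $\frac{|p_i|}2(|x|-|p_i|)$ converges smoothly to $z$. Hence for large $i$ the component of $\Sigma_i\cap\{|x|\ge|p_i|-2h/|p_i|\}$ through $p_i$ is a closed disk. This contradicts the choice of $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
Let $R>\max(R_0,2)$, and take $i\ge i_0$ so large that $\Sigma_i$ is transverse to $\partial B_R$. Since $|x|$ has no local minimum outside $\overline B_2$, each component of $\Sigma_i\setminus B_R$ has a boundary circle $\gamma_R\subset\partial B_R$. Move it by the flow of $\nabla|x|/|\nabla|x||^2$. This gives circles $\gamma_s\subset\partial B_s$ for $s$ in a maximal interval $[R,s_0)$.

If $s_0=\infty$, these circles sweep out the whole component, which is therefore $S^1\times[0,\infty)$.

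If $s_0<\infty$, they accumulate at a critical point $p$ with $|p|=s_0$, and $p$ lies in a cap $D$. For $s$ close to $s_0$, the connected set $\{p\}\cup\bigcup_{s\le s'<s_0}\gamma_{s'}$ lies in $D$. So $\gamma_s$ bounds a disk $D'\subset D$. As there are no local minima, $|x|>s$ in the interior of $D'$. The component is therefore the disk $D'\cup\bigcup_{R\le s'\le s}\gamma_{s'}$.
\end{proof}

\appendix

\section{Curvature growth of self-shrinkers with finite genus}\label{app:A}

Versions of the following bound appear in \cite{Song,Wang,SW}. Like Song's proof, ours combines a blow-up with a maximum principle.

\begin{lemma}\label{lem:linear}
A self-shrinker $\Sigma$ with finite genus and entropy satisfies $|A|\le C(1+|x|)$ for some $C=C(\Sigma)$.
\end{lemma}

\begin{proof}
For $|a|\le1$, the proper function $Q_a=|x|^2+\langle x,a\rangle^2$ satisfies $\cL Q_a\le6-|x|^2$. So it has no local minimum outside $B_3$. In particular $\Sigma$ has finitely many components, and we may assume that it is connected. Choose a compact connected subsurface $\Sigma_0\supset\Sigma\cap\overline B_3$ with the same genus as $\Sigma$. Any simple closed curve $\gamma$ disjoint from $\Sigma_0$ separates $\Sigma$, and
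\begin{equation}\label{eq:hull}
Q_a\ge\min_\gamma Q_a\quad\text{on the side of $\gamma$ that does not contain $\Sigma_0$.}
\end{equation}

Suppose that $|A|(p_i)/|p_i|\to\infty$ along a divergent sequence with $p_i/|p_i|\to y$. Then alternative (b) of \S\ref{sub:blow} holds. Let $N$ be a nonflat component of the minimal limit; it has quadratic area growth. We show that $N$ is simply connected, contrary to Theorem \ref{thm:SS}.

Let $\gamma\subset N$ be a simple closed curve. For large $i$, its lift to $\Sigma$ misses $\Sigma_0$ and so separates $\Sigma$. Since paths also lift, $\gamma$ separates $N$. Along a subsequence, one fixed side $E$ of $\gamma$ lifts to the side in \eqref{eq:hull}. Now
\[
\frac{\sigma_i}{2|q_i|}\big(Q_a(q_i+x/\sigma_i)-Q_a(q_i)\big)\to z+\langle y,a\rangle\langle x,a\rangle ,
\]
so this linear function is bounded below on $E$. Take $a=(y\pm e_j)/\sqrt2$, where $e_1,e_2$ is an orthonormal basis of $y^\perp$. We get $|w_j|\le3z+C$ on $E$ for $j=1,2$.

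Each of the harmonic functions $\ell=z,\ 4z+w_1,\ 4z+w_2$ is thus proper and bounded below on $\overline E$. Its flux $\int_{E\cap\{\ell=t\}}|\nabla\ell|$ is constant for large $t$, so the coarea formula gives $\int_{E\cap B_r}|\nabla\ell|^2=O(r)$. The three functions are linearly independent on $\R^3$, so $\sum_\ell|\nabla\ell|^2\ge c>0$. Hence $E\cap B_r$ has area $O(r)$, and the monotonicity formula for minimal surfaces shows that $E$ is bounded.

Every simple closed curve in $N$ therefore separates and bounds a compact domain. So $N$ has genus zero, these domains are disks, and $N$ is simply connected.
\end{proof}

\section{Touching balls}\label{app:B}

Case 1 below is Brendle's computation \cite[\S2]{Bre15}, specialized to self-shrinkers. For the treatment of the diagonal, compare \cite{ALM,AnL}; for semiconvexity up to the diagonal, see also \cite[Lemma 3.1]{Niu}. We add the inequalities for the two sides because $A$ then cancels from the gradient term.

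\begin{lemma}\label{lem:mu}
On a noncompact self-shrinker, $\mu$ is locally semiconvex and satisfies \eqref{eq:mu}.
\end{lemma}

\begin{proof}
For unit tangent vectors $\theta$, the function $k(x,\exp_x(r\theta))$ extends smoothly to $r=0$, with
\begin{equation}\label{eq:taylor}
k(x,\exp_x(r\theta))=A(\theta,\theta)+\tfrac r3(\nabla_\theta A)(\theta,\theta)+O(r^2).
\end{equation}
For $x'$ away from $x$, the functions $k(\cdot,x')$ are locally bounded in $C^2$, uniformly in $x'$. So $\mu_\pm$ is locally the supremum of a family bounded in $C^2$, and hence semiconvex. By Alexandrov's theorem it has a second order Taylor expansion almost everywhere. We work at such a point $x$.

Put $B=\mu_+I-A\ge0$. We claim that for every tangent vector $\xi$,
\begin{equation}\label{eq:oneside}
\cL\mu_++(|A|^2-\tfrac12)\mu_+\ge4\langle\xi,\nabla\mu_+\rangle-2B(\xi,\xi).
\end{equation}
Reversing $\n$ gives the same inequality for $\mu_-$, with $\mu_-I+A$ in place of $B$. Adding the two and taking $\xi=\nabla\mu/\mu$ yields \eqref{eq:mu}.

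If $\mu_+(x)=0$, then $x$ is a minimum of $\mu_+$ and \eqref{eq:oneside} is clear. Otherwise the supremum is attained, off the diagonal or on it.

\medskip
\noindent{\em Case 1: $\mu_+(x)=k(x,x')$ for some $x'\ne x$.}
Put $d=x-x'$. The function $Z=\frac12\mu_+(x)|d|^2-\langle d,\n(x)\rangle$ on $\Sigma\times\Sigma$ is nonnegative and vanishes at $(x,x')$. Its first derivatives show that
\[
\nabla\mu_+=B\eta,\qquad\eta=-2d^\top/|d|^2,
\]
and that $\n'=\n-\mu_+d$, the reflection of $\n$ in $d^\perp$, is normal at $x'$. Let $H'=\frac12\langle x',\n'\rangle$ be the mean curvature there. Let $e_1,e_2$ be principal directions at $x$, and let $e_1',e_2'$ be their reflections. Differentiating again,
\begin{gather*}
\Delta_xZ=\tfrac12|d|^2\big(\Delta\mu_++|A|^2\mu_+-2B(\eta,\eta)\big)-\langle d,\nabla H\rangle-\mu_+H\langle d,\n\rangle+2\mu_+-H,\\
\sum_j\partial_{e_j}\partial_{e_j'}Z=H-2\mu_+,\qquad\Delta_{x'}Z=2\mu_+-H'.
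\end{gather*}
From \eqref{eq:shrinker}, $\nabla H=\frac12Ax^\top$ and $\langle d,\n\rangle=\frac12\mu_+|d|^2$ we get
\begin{align*}
H-H'-\langle d,\nabla H\rangle-\mu_+H\langle d,\n\rangle
&=\tfrac12B(x^\top,d^\top)-\tfrac14\mu_+|d|^2\\
&=-\tfrac14|d|^2\big(\langle x,\nabla\mu_+\rangle+\mu_+\big).
\end{align*}
So the inequality $\sum_j(\partial_{e_j}+\partial_{e_j'})^2Z\ge0$ says that the left side of \eqref{eq:oneside} is at least $2B(\eta,\eta)$. Since $B\ge0$, this is at least $4B(\xi,\eta)-2B(\xi,\xi)$.

\medskip
\noindent{\em Case 2: $\mu_+(x)=A(e_1,e_1)$ for a unit vector $e_1$.}
Then $Be_1=0$, and \eqref{eq:taylor} forces $(\nabla_{e_1}A)(e_1,e_1)=0$. Complete $e_1$ to an orthonormal basis. Choose a vector field $V$ with $V=e_1$, $\nabla_{e_1}V=\xi$ and $\nabla_{e_2}V=0$ at $x$. The function $B(V,V)$ is minimal at $x$, so $\nabla\mu_+=(\nabla A)(e_1,e_1)$. The Codazzi equation now gives $(\nabla_{e_1}B)(e_1,\xi)=-\langle\xi,\nabla\mu_+\rangle$. Therefore
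\[
0\le\cL\big(B(V,V)\big)=\cL\mu_+-(\cL A)(e_1,e_1)-4\langle\xi,\nabla\mu_+\rangle+2B(\xi,\xi),
\]
and \eqref{eq:oneside} follows from \eqref{eq:L}.
\end{proof}

\section{Translators with entropy less than two}\label{app:C}

A nonflat translator of entropy less than $2$ is in fact the bowl soliton \cite{Her,CHH}. We need much less. The use of monotonicity to locate the end is similar to \cite[Appendix B]{SW}, and the rest is the classical sliding method.

\begin{lemma}\label{lem:translator}
Let $M$ be a nonempty surface, other than a plane, with $H=\langle y,\n\rangle$ and $\lambda(M)<2$. Then for all large $h$, the set $M\cap\{z\ge-h\}$ is a closed disk and $-h$ is a regular value of $z$.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:blowdown} we have $M^r_t-ay=M^r_{t+a/r}$, so every limit $S$ is invariant under translation along $y$. It is not a plane, so by Theorem \ref{thm:AL} it is the cylinder $\{|w|^2=2\}$. Hence the whole family $M^r_t$ converges to $\sqrt{-t}\,S$ as $r\to\infty$.

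We claim that
\begin{equation}\label{eq:paraboloid}
z\to-\infty\quad\text{and}\quad|w|^2/|z|\to2\qquad\text{as }x\to\infty\text{ in }M.
\end{equation}
Given a divergent sequence $w_j+z_jy\in M$, put $r_j^2=|w_j|^2+|z_j|$ and $t_j=z_j/r_j^2$. Then $w_j/r_j\in M^{r_j}_{t_j}$. Along a subsequence, $(w_j/r_j,t_j)\to(\bar w,\bar t)$ with $|\bar w|^2+|\bar t|=1$. Monotonicity gives $F_{\bar w,\bar t-s}(\sqrt{-s}\,S)\ge1$ for all $s<\min(\bar t,0)$. If $\bar t\ge0$, the left side tends to $0$ as $s\uparrow0$. So $\bar t<0$, and smooth convergence gives $|\bar w|^2=-2\bar t$. This proves \eqref{eq:paraboloid}.

The surfaces $h^{-1/2}(M+hy)=M^{\sqrt h}_{-1}$ converge smoothly to $S$. Together with \eqref{eq:paraboloid}, this shows that for large $h$ the whole slice $M\cap\{z=-h\}$ is one transverse curve, given in polar coordinates by $|w|=\rho(\theta,h)$, along which $H\ne0$. As $H=\langle y,\n\rangle$, we have $\partial_h\rho\ne0$. So the projection $w\colon M\to y^\perp$, which is proper by \eqref{eq:paraboloid}, is injective over the complement of a large disk.

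Suppose that it is not injective everywhere. By compactness there is a largest $a>0$ for which $M$ meets $M+ay$, and the intersection is compact. By maximality, each of these translators lies locally on one side of the other. By the strong maximum principle their intersection is open in $M$, so it is a closed translator. This is impossible, since at a minimum of $z$ we would have $\Delta z=-\langle y,\n\rangle^2=-1$.

The projection is thus injective and proper. By invariance of domain it is a homeomorphism onto the plane. The compact domain $M\cap\{z\ge-h\}$ is bounded by one circle, so it is a disk.
\end{proof}

\end{document}
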